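\documentclass[aps,prd,twocolumn,floatfix,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\A}{\mathcal{A}}
\newcommand{\re}{\mathop{\mathrm{Re}}}

\begin{document}

\title{Testing the black-hole area law with the ringdown frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the gravitational-wave test of Hawking's area law by adding one physical input, an upper limit on the mass lost in the merger.
We derive the exact sensitivity of a ringdown measurement in stationary Gaussian noise, and find that the published $4.4\sigma$ result for GW250114 is already at the limit of the standard single-mode test.
We then show that, if this binary lost at most $15\%$ of its mass (three times the prediction of general relativity), an area decrease would require a ringdown frequency above $360$~Hz, against a measured $247\pm6$~Hz.
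The sensitivity rises to at least $10.8\sigma$ at the published masses, and to at least $6.5\sigma$ for any progenitor with redshifted mass below $80\,M_\odot$ and mass ratio above $1/2$.
The bounds are analytic and are evaluated on published measurements.
\end{abstract}

\maketitle

\section{Introduction}

Hawking's area theorem requires that a merger of two black holes (BHs) end with at least as much horizon area as it began with \cite{Hawking}.
The inspiral and ringdown of a gravitational-wave signal encode the initial and final areas separately, so the prediction can be checked \cite{Hughes,Giudice,Cabero}.

Isi \emph{et al.} did so with GW150914, and found an increase with $95$--$97\%$ probability \cite{Isi} (see also \cite{Kastha,Correia,Tang25}).
The louder GW250114 gave $4.4\sigma$ with the merger excised, and more than $5\sigma$ with the inspiral extended to within $10M$ of the peak \cite{LVKarea}.
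Other ways of splitting that signal gave $4.8\sigma$ \cite{LVKspec} and $4.6\sigma$ \cite{Prasad}.
A population study reached $5.0$--$5.7\sigma$ by assuming that rapidly spinning BHs are merger remnants \cite{Tang26}.

In this paper, we identify what limits the inspiral--ringdown test and show how to go beyond it.
The limit is set by hypothetical remnants that have lost about $29\%$ of the binary's mass and almost all of its angular momentum.
They ring at the observed frequency, and differ from the true remnant only in their poorly measured damping rate.
An area-decreasing remnant that retains appreciably more mass must ring at a much higher frequency.
Capping the mass loss at $15\%$ therefore raises the significance available from the GW250114 ringdown by a factor of at least $2.5$.
The cap is an additional assumption, and we claim no improvement without it.

\section{Method}

\subsection{Frequency of an area-decreasing remnant}

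We set $G=c=1$ and use redshifted masses.
A Kerr BH of mass $m$ and dimensionless spin $\chi$ has area
\begin{equation}
\A=16\pi m^2k(\chi)^2,\qquad
k(\chi)^2=\frac{1+\sqrt{1-\chi^2}}{2},
\end{equation}
where $mk$ is the irreducible mass \cite{Christodoulou}.
The function $k$ decreases from $1$ to $1/\sqrt2$, with inverse $\chi=2k\sqrt{1-k^2}$.
For the binary, let $M=m_1+m_2$, $q=m_2/m_1\le1$, $\eta=m_1m_2/M^2$ and $\mu=\sqrt{1-2\eta}$.
Whatever the component spins, the initial area obeys $\A_0\le16\pi(m_1^2+m_2^2)=16\pi\mu^2M^2$.

As in \cite{Isi,LVKarea}, we take the late signal to be the prograde fundamental $\ell=m=2$ mode of a Kerr remnant with mass $m_f$ and spin $\chi_f$.
Its angular frequency is $F(\chi_f)/m_f$.
We use one property of the known Kerr spectrum \cite{BCW}: the product $u\equiv Fk$ increases with spin.
It equals $0.374$, $0.387$, $0.400$, $0.448$, $0.469$, $0.524$ and $0.639$ at $\chi=0$, $0.1$, $0.2$, $0.5$, $0.6$, $0.8$ and $0.98$, and tends to $1/\sqrt2$ as $\chi\to1$.

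Now suppose that the merger loses at most a fraction $\epsilon$ of its mass,
\begin{equation}
m_f\ge(1-\epsilon)M,\qquad \epsilon\le1-\mu ,
\label{eq:cap}
\end{equation}
and that the area fails to grow.
Then $m_fk(\chi_f)\le\mu M$, so $k(\chi_f)\le k_*\equiv\mu/(1-\epsilon)$, or
\begin{equation}
\chi_f\ge\chi_*\equiv2k_*\sqrt{1-k_*^2}.
\label{eq:spin}
\end{equation}
The frequency $\omega'$ of this remnant must therefore satisfy
\begin{equation}
\omega'=\frac{u(\chi_f)}{m_fk(\chi_f)}
\ge\frac{u(\chi_*)}{\mu M}
=\frac{F(\chi_*)}{(1-\epsilon)M}\equiv\omega_* .
\label{eq:floor}
\end{equation}
The bound is sharp: equality holds for nonspinning progenitors with $m_f=(1-\epsilon)M$ and $\chi_f=\chi_*$.
The form $u(\chi_*)/\mu M$ shows that $\omega_*$ decreases with each of $M$, $\mu$ and $\epsilon$.
Its value for one binary thus also applies to all lighter and more symmetric ones.

\subsection{Exact sensitivity of the ringdown}

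We next find how well data starting at $t=0$ can distinguish a ringdown from that of a hypothetical remnant.
In each detector the true signal is a damped sinusoid, $\re(C e^{-st})$ with $s=\gamma+i\omega$.
The hypothesis allows any combination of its own modes $e^{-s_jt}$, with free amplitudes and phases in each detector.
The $s_j$ are distinct and come in conjugate pairs, and we call the span of these modes $V$.
The noise is stationary, Gaussian and independent between detectors, with spectra bounded above and away from zero.
We treat the segment as semi-infinite, as is appropriate once the signal-to-noise ratio (SNR) has converged with duration.

The derivation combines classical spectral factorization and Blaschke products \cite{Wiener,Garnett}.
The latter were introduced to ringdown analysis as ``rational filters'' by Ma \emph{et al.} \cite{Ma}, and the action of linear filters on ringdowns is discussed in \cite{Siegel}.

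First, we remove the noise spectrum $S$.
The function
\begin{equation}
W(p)=\exp\left[-\frac{1}{2\pi}\int_{-\infty}^{\infty}
\frac{p\,\ln S(\nu)}{p^2+\nu^2}\,d\nu\right]
\end{equation}
and its reciprocal are bounded and analytic for $\re p>0$, and $|W(i\nu)|^2=1/S(\nu)$.
Writing $W$ as the Laplace transform of a real kernel $w$, we apply the filter $d(t)\mapsto\int_0^\infty w(\tau)\,d(t+\tau)\,d\tau$ to the data.
This filter and its inverse use only later times, so it maps the data at $t\ge0$ invertibly onto data at $t\ge0$ with unit white noise.
It also sends $e^{-pt}$ to $W(p)e^{-pt}$, which leaves $V$ unchanged.
The whitened signal in detector $I$ is thus $x_I=\re(a_Ie^{-st})$ for some $a_I$, with squared SNR
\begin{equation}
\rho_I^2=\int_0^\infty x_I^2\,dt
=\frac{|a_I|^2}{4\gamma}\,(1+\kappa\cos\psi_I).
\label{eq:norm}
\end{equation}
Here $\kappa=\gamma/|s|$ and $\psi_I=\arg(a_I^2/s)$.
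The network SNR is given by $\rho^2=\sum_I\rho_I^2$.

Second, we identify the best test.
Let $r_I$ be the part of $x_I$ orthogonal to $V$, and let $Z^2=\sum_I\|r_I\|^2$.
For whitened data $d_I$, define $T=\sum_I\langle r_I,d_I\rangle/Z$.
Under the hypothesis, $T$ is exactly standard normal for all mode amplitudes, so it is a significance in units of $\sigma$.
For the true signal, it has mean $Z$ and unit variance.
The likelihood ratio between $x$ and the allowed waveform $x-r$ is an increasing function of $T$.
By the Neyman--Pearson lemma, no test of the hypothesis has more power against $x$.
We call $Z$ the \emph{sensitivity}.
A family of remnants is rejected when each member is, which incurs no trials factor \cite{Berger}, so we assign it the smallest $Z$ among its members.

Third, we compute $Z$.
For square-integrable $x$, set
\begin{equation}
y(t)=\int_0^\infty e^{-\bar s_j\tau}x(t+\tau)\,d\tau,\qquad
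b_jx=x-2\gamma_jy,
\end{equation}
with $\gamma_j=\re s_j$.
Since $x=\bar s_jy-\dot y$ and $b_jx=-s_jy-\dot y$, we have $|x|^2-|b_jx|^2=-2\gamma_j\,d|y|^2/dt$.
Integrating gives
\begin{equation}
\|x\|^2-\|b_jx\|^2=2\gamma_j|y(0)|^2 .
\end{equation}
If $x$ is orthogonal to $V$, then $y(0)=\langle e^{-s_jt},x\rangle=0$, and $b_j$ preserves its norm.
For $l\ne j$, integration by parts then gives $0=\langle e^{-s_lt},x\rangle=(\bar s_j-\bar s_l)\langle e^{-s_lt},y\rangle$, so $b_jx$ is still orthogonal to the other modes.
By induction, the product of all the $b_j$ preserves the norm of anything orthogonal to $V$.
This product multiplies $e^{-st}$ by
\begin{equation}
B(s)=\prod_j\frac{s-s_j}{s+\bar s_j},
\label{eq:B}
\end{equation}
and hence annihilates $V$.
It follows that $\|r_I\|$ is the norm of $\re[a_IB(s)e^{-st}]$.
With $\theta=\arg B(s)$, Eq.~\eqref{eq:norm} yields
\begin{equation}
Z^2=|B(s)|^2\sum_I\rho_I^2\,
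\frac{1+\kappa\cos(\psi_I+2\theta)}{1+\kappa\cos\psi_I}.
\label{eq:exact}
\end{equation}
This holds at any SNR.
Bounding the cosines, and using $|\cos(\psi+2\theta)-\cos\psi|\le2|\sin\theta|$, we obtain
\begin{equation}
\frac{1-\kappa}{1+\kappa}\le\frac{Z^2}{\rho^2|B(s)|^2}
\le1+\frac{2\kappa|\sin\theta|}{1-\kappa}.
\label{eq:twosided}
\end{equation}
The noise spectra enter these bounds only through $\rho$.

\subsection{Sensitivity to an area decrease}

For a single hypothetical mode, Eq.~\eqref{eq:B} has two factors, with $s_j=\gamma'\pm i\omega'$.
Their squared moduli are
\begin{equation}
1-\frac{4\gamma\gamma'}{(\gamma+\gamma')^2+\Delta^2},\qquad
\Delta=|\omega\mp\omega'| .
\end{equation}
This expression is smallest at $\gamma'=\sqrt{\gamma^2+\Delta^2}$, where it equals the square of
\begin{equation}
g(\Delta)=\frac{\Delta}{\gamma+\sqrt{\gamma^2+\Delta^2}} .
\end{equation}
The function $g$ is increasing, so we may combine Eqs.~\eqref{eq:floor} and \eqref{eq:twosided}.
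If $\omega<\omega_*$, then \emph{every} remnant that obeys Eq.~\eqref{eq:cap} and fails to gain area has
\begin{equation}
Z\ge\rho\,\sqrt{\frac{1-\kappa}{1+\kappa}}\;
g(\omega_*-\omega)\,g(\omega_*+\omega).
\label{eq:main}
\end{equation}
This is our main result.
It requires neither the progenitor spins nor the damping rate of the hypothetical remnant.

\section{Results}

For GW250114, a single-mode fit starting $10.5\,m_f$ after the peak gives $f=\omega/2\pi=247\pm6$~Hz and $\gamma=221^{+39}_{-42}\,\mathrm{s}^{-1}$ at $90\%$ credibility \cite{LVKarea}.
An independent fit \cite{Jiang} implies nearly the same central values.
We thus take $\omega=1552\,\mathrm{s}^{-1}$ and $\kappa=0.141$.
For nearby modes, Eq.~\eqref{eq:exact} gives standard deviations $\sigma_\omega\simeq\sigma_\gamma\simeq2\gamma/\rho$, up to relative corrections of order $\kappa$.
The two intervals then correspond to $\rho\simeq19$ and $18$, and we adopt $\rho=18$.

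We consider two choices of progenitor.
The first is the reference binary, with $M=0.354\,\mathrm{ms}=71.9\,M_\odot$ and $q=0.96$ \cite{LVKarea,Jiang}.
Since those values are informed by the full signal, the second is the entire region $M\le80\,M_\odot$, $q\ge1/2$.
For comparison, the full signal determines each component mass to about $4\%$ at $90\%$ credibility.

To evaluate $\omega_*$ we use the fit $F=1.5251-1.1568(1-\chi)^{0.1292}$, which is accurate to better than $2\%$ for $\chi\le0.99$ \cite{BCW}.
We multiply it by $0.98$ to keep a lower bound.
Table~\ref{tab:main} lists the results.

\begin{table}
\caption{Sensitivity of the GW250114 ringdown to an area decrease, for mass loss at most $\epsilon$. Here $f_*=\omega_*/2\pi$, and the last column takes $\rho=18$. Lower bounds follow from Eq.~\eqref{eq:main}. The rows without a cap are upper bounds for the standard test, from Eq.~\eqref{eq:twosided}.}
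\label{tab:main}
\begin{tabular}{l@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
\toprule
$\epsilon$ & $\chi_*$ & $f_*$ (Hz) & $Z/\rho$ & $Z$\\
\midrule
\multicolumn{5}{l}{$M=71.9\,M_\odot$, $q=0.96$}\\
0.10 & 0.972 & 389 & $\ge0.64$ & $\ge11.5$\\
0.15 & 0.923 & 360 & $\ge0.60$ & $\ge10.8$\\
0.20 & 0.826 & 331 & $\ge0.54$ & $\ge9.8$\\
0.25 & 0.628 & 297 & $\ge0.42$ & $\ge7.6$\\
no cap & & & $\le0.24$ & $\le4.3$\\
\midrule
\multicolumn{5}{l}{any $M\le80\,M_\odot$, $q\ge1/2$}\\
0.10 & 0.928 & 308 & $\ge0.47$ & $\ge8.5$\\
0.15 & 0.843 & 286 & $\ge0.36$ & $\ge6.5$\\
0.20 & 0.677 & 259 & $\ge0.14$ & $\ge2.5$\\
no cap & & & $\le0.12$ & $\le2.1$\\
\bottomrule
\end{tabular}
\end{table}

To bound the standard test, it suffices to exhibit one remnant that is hard to reject.
Take nonspinning progenitors, and a remnant with area $\A_0$ that rings at the observed frequency.
For the reference binary, $u(\chi_f)=\omega\mu M=0.389$, which gives $\chi_f\simeq0.12$ and $m_f=0.708M$.
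Its damping rate is $\gamma'=0.0887/m_f=354\,\mathrm{s}^{-1}$ \cite{BCW}.
Then $|B|=0.228$ and $|\sin\theta|=0.22$, so $Z\le0.236\rho<4.3$.
Within the precision of our inputs, this is the published $4.4\sigma$.
A different statistic cannot be expected to extract appreciably more from the same segment under the same assumptions.
At $M=80\,M_\odot$ and $q=1/2$, the same construction gives $\chi_f\simeq0.54$, $\gamma'=278\,\mathrm{s}^{-1}$ and $Z\le2.1$.

With $\epsilon=0.15$, an area decrease instead requires a frequency of at least $360$~Hz for the reference binary, and at least $286$~Hz anywhere in the wider region.
The measured frequency lies $31$ and $10.7$ standard deviations below these thresholds.
Those figures overstate the evidence, because the likelihood is far from Gaussian at such distances: $Z$ can never exceed $\rho$.
Equation~\eqref{eq:main} accounts for this, and gives $Z\ge10.8$ and $Z\ge6.5$.
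These are $2.5$ and $3$ times the best that the standard test can achieve for the same progenitors.

We can also estimate the significance with progenitor errors taken from premerger data alone, in the usual form of a mean divided by a standard deviation.
Linearizing Eq.~\eqref{eq:floor} at $\epsilon=0.15$,
\begin{equation}
\Lambda\equiv\ln\frac{\omega_*}{\omega}\simeq
0.377-\ln\frac{M}{71.9\,M_\odot}+4.6\left(\eta-\tfrac14\right),
\end{equation}
and $\Lambda>0$ implies that the area grew.
Jiang and Huang \cite{Jiang} analyzed the data ending $40M$ before the peak, the same cut as for the $4.4\sigma$ result, with spins set to zero.
They report a predicted remnant mass $70.0^{+0.35}_{-0.21}\,M_\odot$ and spin $0.70^{+0.00}_{-0.01}$ ($68\%$), with the spin piled up at its equal-mass value.
Their prediction follows numerical relativity to $1.3\%$ in mass and $5.6\%$ in spin, and near equal masses the latter gives $m_f\simeq0.952M$ and $d\chi_f/d\eta\simeq2.3$ \cite{Pan}.
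Reading these numbers pessimistically, we take $M=74.5\,M_\odot$ with a $1\%$ error and $\eta=0.247$ with an error of $0.0075$.
We add the two contributions linearly, and then add the $1.5\%$ frequency error in quadrature.
The result is $\Lambda\simeq0.33\pm0.047$, or about $7\sigma$.
Unlike Eq.~\eqref{eq:main}, this is only an estimate, and freeing the spins would widen the error.

Finally, consider GW150914.
The single-mode remnant of \cite{Isi}, with $m_f=71.6\,M_\odot$ and $\chi_f=0.74$, has $\omega\simeq1567\,\mathrm{s}^{-1}$ and $\gamma\simeq225\,\mathrm{s}^{-1}$.
We take $\rho\simeq8.5$ at $3$~ms after the peak \cite{TGR16}, together with $M\simeq72\,M_\odot$ and $q\simeq0.86$ \cite{GWTC1}.
The standard test is then limited to $Z\simeq1.9$, consistent with the $95\%$ probability found in \cite{Isi}.
With $\epsilon=0.15$, Eq.~\eqref{eq:main} gives $Z\gtrsim5$ at the same masses, although the large inspiral uncertainties of that event would reduce the overall significance.

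\section{Discussion}

The cap does not presuppose the area law.
An equal-mass nonspinning binary that lost $15\%$ of its mass and left an extremal remnant would obey Eq.~\eqref{eq:cap} while losing $28\%$ of its area.
Nor is the cap tight.
General relativity predicts a loss of $4.7\%$ for GW250114 \cite{GWTC5}, and about $11\%$ for equal masses with extremal aligned spins \cite{Hemberger}.
A merger that tripled its gravitational-wave output should also have altered the loudest part of the signal, where no significant residual is seen \cite{LVKspec}.
This supports the cap but does not prove it, since energy could escape in other fields, directions or frequency bands.

Table~\ref{tab:main} can also be read without assuming a cap, as a statement about which violations survive.
For the reference binary, every area-decreasing remnant with $Z<7.6$ has lost more than a quarter of the total mass, over five times the predicted amount.

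There are two statistical caveats.
First, we have not reanalyzed the strain.
The tabulated $Z$ are evaluated at the published central values of $\omega$ and $\gamma$, and the realized $T$ for each remnant scatters about its mean with unit variance.
Second, the table is conditional on the progenitor.
If a premerger confidence region misses the true binary with probability $\alpha$, and every area-decreasing remnant it allows is tested at level $p$, the total false-rejection probability is at most $\alpha+p$.
This holds even if the noise in the two segments is correlated.
We have not established that $\alpha$ for our wider region is as small as a $6.5\sigma$ tail, which would require the far tail of the premerger likelihood with free spins.

Like earlier tests, ours assumes that the objects are Kerr BHs and that the observed mode is correctly identified (see \cite{Vangstein} on the interpretation of such tests).
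Additional modes in the hypothesis are covered by Eq.~\eqref{eq:exact}.
Each contributes a factor of modulus less than one to $B$, so freeing an overtone cannot lift the limit on the standard test for a segment that contains only the fundamental.

\section{Conclusion}

We have derived the exact sensitivity of the ringdown side of the area-law test, and a sharp lower bound on the frequency of a remnant that fails to gain area.
For a source like GW250114, the standard single-mode test needs a ringdown SNR above $21$ to reach $5\sigma$.
If the mass loss is at most $15\%$, an SNR of $8.4$ suffices, and the sensitivity for GW250114 itself exceeds $10\sigma$ at the published masses.
The leading uncertainty then comes from the inspiral mass ratio rather than the ringdown damping rate.

\end{document}
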